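\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lf}{\underline{\Lambda}}
\newcommand{\Lr}{\overline{\Lambda}}

\begin{document}
\title{Strong Brascamp--Lieb Inequalities via a Past--Future Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yu's theorem on Brascamp--Lieb exponents. It covers
the forward and reverse dimension-free bounds on Polish spaces, for orders of
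all signs, and their asymptotic tightness on finite alphabets. The main tool is
a coupling under which the past of one random vector is independent of the
future of the other. It replaces the four-marginal coupling and the minimax
argument of the original proof, and thereby also closes a gap in that proof.
Both tightness statements are obtained from a single construction.
\end{abstract}

\section{Introduction}

Fix a distribution $P_{XY}$ on a product $\X\times\Y$ of Polish spaces, with
neither marginal a point mass. For measurable $f:\X^n\to[0,\infty)$ and
$g:\Y^n\to[0,\infty)$, write
\[
\langle f,g\rangle:=\int fg\dd P_{XY}^{\otimes n},\qquad
\|f\|_r:=\Big(\int f^r\dd P_X^{\otimes n}\Big)^{1/r},
\]
where the orders $r=\pm\infty$ give the essential supremum and infimum. The norms
of $g$ are taken under $P_Y^{\otimes n}$. Forward and reverse Brascamp--Lieb (BL)
inequalities bound $\langle f,g\rangle$ from above and from below by multiples of
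$\|f\|_p\|g\|_q$. The \emph{strong} BL inequalities of Yu \cite{Yu} let the
multiples depend on how concentrated $f$ and $g$ are. Concentration is measured
by the following entropy.

\subsection{Preliminaries on Two-Parameter Entropies}

Let $p\in\mathbb R\setminus\{0\}$ and $\hat p\in[-\infty,\infty]$, and put
$1/(\pm\infty)=0$. Suppose that $0<\|f\|_r<\infty$ for each nonzero
$r\in\{p,\hat p\}$; otherwise the entropy is infinite and $f$ plays no role. With
$P=P_X^{\otimes n}$ and $\mathrm d\mu=f^p\dd P/\|f\|_p^p$, the
\emph{$(p,\hat p)$-entropy} of $f$ is
\begin{equation}\label{eq:ent}
\Ent_{p,\hat p}(f):=D_{\hat p/p}(\mu\|P)=
\begin{cases}
\dfrac{\log\|f\|_p-\log\|f\|_{\hat p}}{1/\hat p-1/p}&\hat p\notin\{0,p\}\\[2mm]
D(\mu\|P)&\hat p=p\\
-\log P(f>0)&\hat p=0.
\end{cases}
\end{equation}
Here $D_\lambda(\mu\|P)=\frac1{\lambda-1}\log\int(\mathrm d\mu/\mathrm dP)^\lambda\dd P$
is the R\'enyi divergence, extended by limits to $\lambda\in\{0,1,\pm\infty\}$, and
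$D=D_1$ is the relative entropy. The entropy is invariant under scaling of $f$
and symmetric in its two orders, and $\Ent_{-p,-\hat p}(1/f)=\Ent_{p,\hat p}(f)$
for positive $f$. It is nonnegative if $p\hat p>0$ and nonpositive if $p\hat p<0$.
For finite $\X$ it is at most $n\alpha_{\max}$, where
$\alpha_{\max}:=-\log P_X(x_*)$ and $x_*$ is a least likely point of the support.
Define $\beta_{\max}$ and $y_*$ in the same way on $\Y$.

\subsection{Problem Formulation}

Throughout, $p,q\in\mathbb R\setminus\{0\}$, $\hat p,\hat q\in[-\infty,\infty]$ and
$\alpha,\beta\in\mathbb R$ are fixed and are omitted from the notation. The
\emph{forward and reverse $n$-BL exponents} $\Lf^{(n)}$ and $\Lr^{(n)}$ are,
respectively, the infimum and the supremum of
\[
-\frac1n\log\frac{\langle f,g\rangle}{\|f\|_p\|g\|_q}+\frac\alpha p+\frac\beta q
\]
over all $f,g$ with $\Ent_{p,\hat p}(f)=n\alpha$ and $\Ent_{q,\hat q}(g)=n\beta$.
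Call such an $f$ \emph{normalized} if $\|f\|_p=e^{-n\alpha/p}$. By \eqref{eq:ent},
a normalized $f$ satisfies
\begin{equation}\label{eq:norm}
\|f\|_r=e^{-n\alpha/r}\qquad\text{for each nonzero }r\in\{p,\hat p\}.
\end{equation}
The same definition applies to $g$. By scaling,
\begin{equation}\label{eq:exp}
\Lf^{(n)}=\inf_{f,g\text{ normalized}}-\frac1n\log\langle f,g\rangle,\qquad
\Lr^{(n)}=\sup_{f,g\text{ normalized}}-\frac1n\log\langle f,g\rangle .
\end{equation}
The problem is to find dimension-free bounds on these exponents that become exact
as $n\to\infty$.

BL inequalities go back to \cite{BL,Barthe}, and their entropic formulations are
developed in \cite{CC,LCCV}. Nonlinear improvements of hypercontractivity were
found by Polyanskiy and Samorodnitsky \cite{PS} and by Kirshner and Samorodnitsky
\cite{KS}. Yu, Anantharam, and Chen \cite{YAC} treated $\hat p=\hat q=0$ on finite
alphabets. The general answer is \cite[Theorem 1]{Yu}, and the only proof of it
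that we know is in \cite[Appendices A and B]{Yu}. A shorter route through the
linear inequalities is given in \cite[Appendix C]{Yu}, but it yields only a
special version.

\subsection{Main Contributions}

We reprove \cite[Theorem 1]{Yu} without using any result of that paper. The
difficult part is the reverse bound. There, two distributions on $\X^n$ and two on
$\Y^n$ give four coupling problems, which must be single-letterized with one
common auxiliary variable. In \cite{Yu} this is approached through a sequential
coupling of all four distributions and an extended-valued minimax lemma. We
instead read $X^n$ forwards and $Y^n$ backwards (Proposition \ref{prop:chain}).
The four distributions can then be sampled \emph{independently}, so there is
nothing to reconcile. This also avoids a step of \cite{Yu} that fails in general
(Remark \ref{rem:gap}).

The remaining parts are shortened as well. The normalization \eqref{eq:norm}
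reduces the one-shot bounds to Gibbs' inequality, applied to one order at a time.
One lemma produces the test functions for both tightness statements. All sign
patterns are covered, including the mixed ones that \cite{Yu} leaves to the reader.

Several ingredients are not new. The forward single-letterization, the use of
tilted distributions, and the shape of the test functions are taken from
\cite{Yu}. Sequential couplings that read both vectors in the same direction are
classical \cite{Marton,Talagrand}. Conditioning on the past of one sequence and
the future of another is familiar from the Csisz\'ar sum identity \cite{CK78}. We
are not aware of an earlier use of that pattern to construct a coupling.

\subsection{Preliminaries and Notations}

We write $x^k=(x_1,\dots,x_k)$, $y_k^n=(y_k,\dots,y_n)$ and $a\vee b=\max\{a,b\}$.
The letter $P$ stands for whichever of $P_X,P_Y,P_{XY}$, or their powers, lives on
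the space at hand. Put $D(Q):=D(Q\|P)$ and
\[
\DD(Q,S):=\inf\{D(R):R\text{ is a coupling of }Q\text{ and }S\}\in[0,\infty].
\]
For a random variable $W$ on a Polish space $\W$, a \emph{kernel} is a Borel
family of distributions $(Q^w)_{w\in\W}$. We use five standard facts.

\begin{enumerate}
\item[(F1)] \emph{Gibbs' inequality} \cite{DE}. If $D(Q)<\infty$ and
$\int e^\varphi\dd P<\infty$, then $\int\varphi\dd Q$ exists and is at most
$D(Q)+\log\int e^\varphi\dd P$.
\item[(F2)] \emph{Chain rule} \cite{DE}. A relative entropy on a product space is
the sum of the successive conditional relative entropies, in any order of the
coordinates. In particular, let $(X^n,Y^n)\sim R$, and let $R_k$ be the conditional
law of $(X_k,Y_k)$ given $(X^{k-1},Y^{k-1})$. Then, using convexity of $D$ for the
inequalities,
\[
D(R)=\sum_k\E D(R_k),\quad D(R_{X^n})\le\sum_k\E D((R_k)_X),\quad
D(R_{Y^n})\le\sum_k\E D((R_k)_Y).
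\]
\item[(F3)] \emph{Monotonicity} \cite{EH}. $D_\lambda$ is nondecreasing in
$\lambda\in[-\infty,\infty]$.
\item[(F4)] \emph{Measurable selection} \cite[Propositions 7.47 and 7.50]{BS}. Let
$\mathcal Z$ be Polish and let $c:\W\times\mathcal Z\to[0,\infty]$ be Borel. Then
$\inf_zc(\cdot,z)$ is universally measurable, and for each $\epsilon>0$ some Borel
map $z(\cdot)$ satisfies $c(W,z(W))\le\inf_zc(W,z)+\epsilon$ almost surely. For us,
$z$ is a distribution, and constraints on its marginals are imposed by setting
$c=\infty$.
\item[(F5)] \emph{Carath\'eodory's theorem.} The mean of an integrable random vector
in $\mathbb R^d$ is a convex combination of at most $d+1$ of its values.
\end{enumerate}

\section{Strong BL Inequalities: Two-Function Version}

\subsection{A Past--Future Chain Rule}

For a distribution $\mu$ on $\X^n$, let $\mu_k(\cdot|x^{k-1})$ be the conditional
law of the $k$-th coordinate given the \emph{earlier} ones. For a distribution
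$\nu$ on $\Y^n$, let $\nu_k(\cdot|y_{k+1}^n)$ be the conditional law of the $k$-th
coordinate given the \emph{later} ones. The following inequality is proved in
Appendix \ref{app:chain}.

\begin{prop}[Past--Future Chain Rule]\label{prop:chain}
If $X^n\sim\mu$ and $Y^n\sim\nu$ are independent, then
\begin{equation}\label{eq:chain}
\DD(\mu,\nu)\le\sum_{k=1}^n\E\,\DD\big(\mu_k(\cdot|X^{k-1}),\,\nu_k(\cdot|Y_{k+1}^n)\big).
\end{equation}
\end{prop}

In the usual chain rule both vectors are conditioned on their pasts, and the
expectation is taken under a coupling that depends on the pair $(\mu,\nu)$. In
\eqref{eq:chain} it is taken under the product measure.

\subsection{Brascamp--Lieb Exponents}

Let $p_1\le p_2$ be the orders $p,\hat p$ in increasing order, and let $q_1\le q_2$
be $q,\hat q$ in increasing order. Kernels on $\X$ are denoted by $Q$ and kernels
on $\Y$ by $S$. They are always required to satisfy $\E D(Q^W)<\infty$ and
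$\E D(S^W)<\infty$.

For the forward bound, put
\[
\eta_X(s):=\max_{i:\,p_i>0}\frac{\alpha-s}{p_i}\qquad(\max\emptyset=-\infty),
\]
except that $\eta_X(s):=\infty$ when $p>0=\hat p$ and $s<\alpha$. Define $\eta_Y$
likewise from $(q_1,q_2,\beta)$. Both functions are nonincreasing. Set
\begin{equation}\label{eq:Lf}
\Lf^*:=\inf_{W,Q,S}\ \E\,\DD(Q^W,S^W)+\eta_X\big(\E D(Q^W)\big)+\eta_Y\big(\E D(S^W)\big),
\end{equation}
where the first expectation is required to be finite. If $\eta_X$ or $\eta_Y$ is
identically $-\infty$, then $\Lf^*=-\infty$.

For the reverse bound, attach a kernel $Q_i$ to each nonzero $p_i$ and a kernel
$S_j$ to each nonzero $q_j$. Let $\mathbf Q^+$ collect the kernels of positive order
and $\mathbf Q^-$ those of negative order. For $p_i,q_j\ne0$, put
\[
\theta_{ij}(Q,S):=\DD(Q,S)+\frac{\alpha-D(Q)}{p_i}+\frac{\beta-D(S)}{q_j},
\]
and set
\begin{equation}\label{eq:Lr}
\Lr^*:=\sup_{W,\mathbf Q^+}\ \inf_{\mathbf Q^-}\ \min_{i,j:\,p_i,q_j\ne0}\E\,\theta_{ij}(Q_i^W,S_j^W).
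\end{equation}
When $p_1\ge0$, the supremum is subject to
\begin{equation}\label{eq:con}
\E D(Q_1^W)\le\alpha\le\E D(Q_2^W).
\end{equation}
Both inequalities are required to be equalities if $p_1=p_2$, and the first is
absent if $p_1=0$. When $q_1\ge0$, the analogous constraint is imposed on
$S_1,S_2$ with $\beta$. The proof of the following theorem is in Appendix
\ref{app:main}.

\begin{thm}[Brascamp--Lieb Exponents {\cite[Theorem 1]{Yu}}]\label{thm:main}
Let $p,q\in\mathbb R\setminus\{0\}$ and $\hat p,\hat q\in[-\infty,\infty]$. For every
$n\ge1$ and all real $\alpha,\beta$ for which normalized $f,g$ exist,
\[
\Lf^{(n)}\ge\Lf^*\qquad\text{and}\qquad\Lr^{(n)}\le\Lr^*.
\]
If moreover $\X,\Y$ are finite, $\hat p,\hat q\ne0$, $\alpha\notin\{0,\alpha_{\max}\}$
and $\beta\notin\{0,\beta_{\max}\}$, then
\[
\lim_{n\to\infty}\Lf^{(n)}=\Lf^*\qquad\text{and}\qquad\lim_{n\to\infty}\Lr^{(n)}=\Lr^*.
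\]
\end{thm}

\begin{rem}\label{rem:conv}
The quantities \eqref{eq:Lf} and \eqref{eq:Lr} are those of \cite{Yu}, subject to
two conventions that are needed for the statement to be true.

First, objective functions may be infinite. For instance, if $X=Y$, then functions
with disjoint supports give $\Lr^{(n)}=\infty$.

Second, \cite{Yu} also attaches a kernel $\hat Q\in\mathbf Q^+$ to the order
$\hat p=0$, with $a/0=\pm\infty$ according to the sign of $a$ and $0/0=0$. We omit
the corresponding terms. If $p>0$ and $\alpha>0$, this changes nothing, since
$\hat Q=P_X$ makes them $+\infty$. If $p<0$, it again changes nothing: here
$\alpha=0$, the supremum forces $\hat Q=P_X$, and the terms of order $p$ are no
larger after the infimum. In the remaining corner $p>0=\hat p$, $\alpha=0$, the terms
cannot be kept in general. Indeed, for $p=q=2$ and $\hat p=\hat q=\alpha=\beta=0$ they
would give $\Lr^*\le\DD(P_X,P_Y)=0$. That would mean
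$\langle f,g\rangle\ge\|f\|_2\|g\|_2$ for all bounded positive $f,g$, which fails for
$g=1$ and nonconstant $f$.
\end{rem}

\begin{rem}\label{rem:gap}
Fact 3 in \cite[Appendix B.2.2]{Yu} asserts that the infimum of a weighted sum of
the four divergences $D(R_{X_iY_j})$, over joint couplings of four given marginals,
equals the weighted sum of the four separate infima. The Popescu--Rohrlich box
\cite{PR} shows that this can fail. Let $P_{XY}$ be uniform on the eight pairs
$((i,a),(j,b))\in\{0,1\}^2\times\{0,1\}^2$ with $a\oplus b=ij$. Let $Q_i$ and $S_j$
be uniform on $\{i\}\times\{0,1\}$ and $\{j\}\times\{0,1\}$. Then
$\DD(Q_i,S_j)=\log4$ for all $i,j\in\{0,1\}$. A joint coupling with four finite
divergences would, however, produce bits with $a_i\oplus b_j=ij$ for all $i,j$, and
adding these four equations gives $0=1$. Our proof needs no such gluing.
\end{rem}

\appendix

\section{Proof of Proposition \ref{prop:chain}}\label{app:chain}

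Assume that the right side of \eqref{eq:chain} is finite, and let $\epsilon>0$. By
(F4), choose couplings $\pi_k(\cdot|x^{k-1},y_{k+1}^n)$ of $\mu_k(\cdot|x^{k-1})$ and
$\nu_k(\cdot|y_{k+1}^n)$ that are $\epsilon$-optimal for $\DD$,
$(\mu\otimes\nu)$-almost everywhere. Let $\Pi_k$ be the law of $(X^k,Y_k^n)$ obtained
by drawing $(X^{k-1},Y_{k+1}^n)$ from $\mu_{X^{k-1}}\otimes\nu_{Y_{k+1}^n}$ and then
$(X_k,Y_k)$ from $\pi_k$. The first marginal of $\pi_k$ depends only on $x^{k-1}$,
and the second only on $y_{k+1}^n$. Hence
\begin{equation}\label{eq:marg}
(\Pi_k)_{X^kY_{k+1}^n}=\mu_{X^k}\otimes\nu_{Y_{k+1}^n},\qquad
(\Pi_k)_{X^{k-1}Y_k^n}=\mu_{X^{k-1}}\otimes\nu_{Y_k^n}.
\end{equation}
Let $\kappa_k$ be the conditional law of $Y_k$ given $(X^k,Y_{k+1}^n)$ under $\Pi_k$.

Define $R$ by drawing $X^n\sim\mu$ and then, for $k=n,n-1,\dots,1$, drawing $Y_k$
from $\kappa_k(\cdot|X^k,Y_{k+1}^n)$. Suppose that under $R$ we have
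$(X^k,Y_{k+1}^n)\sim\mu_{X^k}\otimes\nu_{Y_{k+1}^n}$, as is the case for $k=n$. The
first identity in \eqref{eq:marg} then gives $(X^k,Y_k^n)\sim\Pi_k$, and the second
gives the same supposition for $k-1$. By induction, $(X^k,Y_k^n)\sim\Pi_k$ for every
$k$, and $Y^n\sim\nu$. Thus $R$ couples $\mu$ and $\nu$.

The chain rule in the order $X_1,\dots,X_n,Y_n,\dots,Y_1$, followed by the chain
rule for each $\pi_k$, yields
\[
D(R)=\sum_{k=1}^n\E\big[D(\mu_k)+D(\kappa_k\|P_{Y|X=X_k})\big]=\sum_{k=1}^n\E D(\pi_k).
\]
Since $X^{k-1}$ and $Y_{k+1}^n$ are independent under $R$, this exceeds the right
side of \eqref{eq:chain} by at most $n\epsilon$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{One-shot Bound}

For a distribution $\mu$ on $\X^n$, write $\ell_f(\mu):=-\int\log f\dd\mu$. The next
lemma applies equally to $g$.

\begin{lem}\label{lem:one}
Let $f$ be normalized, let $r$ be a nonzero one of its two orders, and let $r'$ be
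the other.
\begin{enumerate}
\item If $D(\mu)<\infty$, then $\ell_f(\mu)\ge\frac{n\alpha-D(\mu)}r$ when $r>0$, and
$\ell_f(\mu)\le\frac{n\alpha-D(\mu)}r$ when $r<0$. If $r'=0$ and $\mu(f>0)=1$, then
also $D(\mu)\ge n\alpha$.
\item If $r>0$ and $\epsilon>0$, then there is a $\mu$ with $D(\mu)<\infty$ and
$\ell_f(\mu)\le\frac{n\alpha-D(\mu)}r+\epsilon$, such that $D(\mu)\le n\alpha$ if
$r\le r'$, and $D(\mu)\ge n\alpha$ if $r\ge r'$.
\end{enumerate}
\end{lem}

\begin{proof}
For finite $r$, Statement 1 follows from \eqref{eq:norm} and (F1) with
$e^\varphi=f^r$. For $r=\pm\infty$ it follows from $\|f\|_r=1$. For its last
assertion take $e^\varphi=1_{\{f>0\}}$.

For Statement 2, first let $r<\infty$ and put $\mathrm d\mu=e^{n\alpha}f^r\dd P$. Then
$D(\mu)=n\alpha-r\ell_f(\mu)$. Also $D_{r'/r}(\mu\|P)=n\alpha$, so (F3) gives the
required comparisons with $n\alpha$. We are done unless $D(\mu)=\infty$, which forces
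$r>r'$. In that case $\mu'=\mu(\cdot|f\le M)$ satisfies
\[
D(\mu')=n\alpha-r\ell_f(\mu')-\log\mu(f\le M)<\infty .
\]
As $M\to\infty$, the last term vanishes and $D(\mu')\to\infty$, so $\mu'$ works for
large $M$.

If $r=\infty$, then $\|f\|_\infty=1$. Take $\mu=P(\cdot|f>e^{-\delta})$ with
$0<\delta\le\epsilon$, so that $\ell_f(\mu)\le\epsilon$. It remains to arrange
$P(f>e^{-\delta})\le e^{-n\alpha}$. If $r'<0$, this holds because $\alpha\le0$. If
$r'>0$, then $P(f=1)\le\int f^{r'}\dd P=e^{-n\alpha}$, and the inequality is strict
unless $f$ is almost surely an indicator. In either case every small $\delta$ works.
\end{proof}

\subsection{Forward Case}

Let $f,g$ be normalized. We may assume that $\langle f,g\rangle>0$ and that neither
$\eta_X$ nor $\eta_Y$ is identically $-\infty$. Let $E_M$ be the event that both $f$
and $g$ lie in $[1/M,M]$. For large $M$, put $Z_M=\int_{E_M}fg\dd P$ and
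$\mathrm dR=fg1_{E_M}\dd P/Z_M$. Then $D(R)<\infty$, and by Lemma \ref{lem:one}(1),
\[
-\frac1n\log Z_M=\frac{D(R)+\ell_f(R_{X^n})+\ell_g(R_{Y^n})}n
\ge\frac{D(R)}n+\eta_X\Big(\frac{D(R_{X^n})}n\Big)+\eta_Y\Big(\frac{D(R_{Y^n})}n\Big).
\]
Let $K$ be uniform on $\{1,\dots,n\}$ and independent of $(X^n,Y^n)\sim R$. Put
$W=(K,X^{K-1},Y^{K-1})$, and let $Q^W,S^W$ be the marginals of $R_K$. By (F2) and the
monotonicity of $\eta_X,\eta_Y$, the right side is at least the objective in
\eqref{eq:Lf}. Letting $M\to\infty$ gives $\Lf^{(n)}\ge\Lf^*$.

\subsection{Reverse Case}

Given $(W,\mathbf Q^+)$, define $\vartheta_{ij}(w)$ from $\theta_{ij}(Q_i^w,S_j^w)$ by
taking the infimum over each argument of negative order. Clearly
\begin{equation}\label{eq:point}
\Lr^*\ge\sup_{W,\mathbf Q^+}\min_{i,j}\E\,\vartheta_{ij}(W).
\end{equation}
On finite alphabets equality holds, by applying (F4) to each pair $(i,j)$
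separately.

Let $f,g$ be normalized with $\langle f,g\rangle<\infty$, and let $\epsilon>0$. For
each $p_i>0$ and each $q_j>0$, take distributions $\mu^{(i)}$ on $\X^n$ and
$\nu^{(j)}$ on $\Y^n$ from Lemma \ref{lem:one}(2). Let $X_{(i)}^n\sim\mu^{(i)}$,
$Y_{(j)}^n\sim\nu^{(j)}$ and a uniform index $K$ be \emph{mutually independent}. Let
$W$ be the tuple of all these variables, and define
\[
Q_i^W:=\mu^{(i)}_K\big(\cdot\,\big|X_{(i)}^{K-1}\big),\qquad
S_j^W:=\nu^{(j)}_K\big(\cdot\,\big|Y_{(j),K+1}^n\big).
\]
By the chain rule, $n\E D(Q_i^W)=D(\mu^{(i)})$ and $n\E D(S_j^W)=D(\nu^{(j)})$. So
\eqref{eq:con} and its analogue on $\Y$ hold.

Fix $(i,j)$ with $\E\,\vartheta_{ij}(W)<\infty$. We claim that there is an $R$ with
$D(R)<\infty$, with $R_{X^n}=\mu^{(i)}$ if $p_i>0$, with $R_{Y^n}=\nu^{(j)}$ if
$q_j>0$, and with
\begin{equation}\label{eq:claim}
D(R)+\frac{n\alpha-D(R_{X^n})}{p_i}+\frac{n\beta-D(R_{Y^n})}{q_j}
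\le n\E\,\vartheta_{ij}(W)+n\epsilon .
\end{equation}
\begin{enumerate}
\item If $p_i,q_j>0$, this is Proposition \ref{prop:chain}.
\item If $p_i,q_j<0$, then $\vartheta_{ij}=\alpha/p_i+\beta/q_j$, and $R=P$ works.
\item If $p_i>0>q_j$, use (F4) to choose $\pi_k(\cdot|x^{k-1})$ that minimizes
$D(\pi)-D(\pi_Y)/q_j$ up to $\epsilon$, among all $\pi$ on $\X\times\Y$ with
$\pi_X=\mu_k^{(i)}(\cdot|x^{k-1})$. Let $R$ draw $(X_k,Y_k)$ from
$\pi_k(\cdot|X^{k-1})$ for $k=1,\dots,n$. Then $R_{X^n}=\mu^{(i)}$, and
\eqref{eq:claim} follows from (F2) because $-1/q_j\ge0$. For $p_i<0<q_j$, exchange
$X$ and $Y$ and reverse the coordinates.
\end{enumerate}
By (F1), $-\log\langle f,g\rangle\le D(R)+\ell_f(R_{X^n})+\ell_g(R_{Y^n})$. Bound each
of the last two terms by Lemma \ref{lem:one}(2) if its order is positive, and by
Lemma \ref{lem:one}(1) if its order is negative. Together with \eqref{eq:claim},
this gives
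\[
-\frac1n\log\langle f,g\rangle\le\E\,\vartheta_{ij}(W)+3\epsilon .
\]
The same $(W,\mathbf Q^+)$ serves every pair $(i,j)$. Hence \eqref{eq:point} gives
$\Lr^{(n)}\le\Lr^*$.

\subsection{Test Functions}

From now on $\X$ and $\Y$ are finite and equal to the supports of $P_X$ and $P_Y$,
and all orders are nonzero. The assumption on $\alpha$ means that
\begin{equation}\label{eq:alpha}
0<\alpha<\alpha_{\max}\ \text{ if }p_1p_2>0,\qquad\alpha<0\ \text{ if }p_1p_2<0,
\end{equation}
and similarly for $\beta$.

Let $W$ take finitely many values, each with positive probability. Fix sequences
$w^n$ whose types $T_W$ converge to the law of $W$. A \emph{cell} of $\X^n$, $\Y^n$ or
$\X^n\times\Y^n$ is a conditional type class given $w^n$. We write $T_A^w$ for the
conditional type of a cell $A$. By the standard estimates
\cite[Chapter 2]{CK}, there are at most $N=(n+1)^{|\W||\X||\Y|}$ cells, and uniformly
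over cells of positive probability,
\begin{equation}\label{eq:types}
s(A):=-\frac1n\log P(A)=\sum_wT_W(w)D(T_A^w)+o(1).
\end{equation}
For $x^n\in\X^n$, let $s(x^n)$ be the value of $s$ on the cell containing $x^n$.

\begin{lem}\label{lem:test}
Assume \eqref{eq:alpha}. If $p_i<0$, let $A_i=\X^n$. If $p_i>0$, let $A_i$ be a cell,
where we require $s(A_1)<\alpha<s(A_2)$ when both orders are positive. Put
\[
h_i(x^n):=e^{n(s(x^n)-\alpha)/p_i}\,1_{A_i}(x^n).
\]
Then for all large $n$ there is a strictly positive normalized $f$ with
$f\le e^{o(n)}(h_1\vee h_2)+e^{-n^2}$.
\end{lem}

\begin{proof}
Write $\Ent$ for $\Ent_{p,\hat p}$. It suffices to find strictly positive $u_1,u_2$
such that
\begin{equation}\label{eq:u}
\|u_i\|_{p_i}\ge e^{-n\alpha/p_i},\qquad u_i\le e^{o(n)}h_i+e^{-n^2},\qquad
n\alpha\text{ lies between }\Ent(u_1)\text{ and }\Ent(u_2).
\end{equation}
Indeed, move along line segments from $u_1$ to $u_1\vee u_2$ and then to $u_2$. By
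continuity, some $v$ on this path has $\Ent(v)=n\alpha$. Since $v\ge u_i$ for some
$i$, we have $\|v\|_{p_i}\ge e^{-n\alpha/p_i}$. By \eqref{eq:norm}, the normalized
multiple $f$ of $v$ therefore satisfies $f\le v\le u_1\vee u_2$.

If $p_i>0$, take $u_i=h_i+\delta$ with $0<\delta\le e^{-n^2}$ sufficiently small. The
first two conditions in \eqref{eq:u} hold, since $\|h_i\|_{p_i}=e^{-n\alpha/p_i}$. As
$\delta\downarrow0$, $\Ent(u_i)$ tends to $ns(A_i)$ if the other order is positive. It
tends to $-\infty$ if the other order is negative, because $h_i$ vanishes somewhere.

If $p_1=-\infty$, take $u_1=h_1=1$, which has entropy $0$.

If $-\infty<p_i<0$, let $U$ be the average of $P(\cdot|A)$ over all cells $A$. Let
$\sigma_1=P$, let $\sigma_2$ be the point mass at $(x_*,\dots,x_*)$, and put
\[
\mu=\Big(1-\frac1n\Big)\sigma_i+\frac1nU,\qquad
u_i=\Big(e^{-n\alpha}\frac{\mathrm d\mu}{\mathrm dP}\Big)^{1/p_i}.
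\]
Then $\|u_i\|_{p_i}=e^{-n\alpha/p_i}$. Since
$\mathrm d\mu/\mathrm dP\ge e^{ns(x^n)}/(nN)$, we also have
$u_i\le(nN)^{1/|p_i|}h_i$. Finally, $\Ent(u_i)$ is a R\'enyi divergence of $\mu$ from
$P$, of order $p_2/p_1\le1$ for $i=1$ and of order $p_1/p_2\ge1$ for $i=2$. By (F3),
\begin{align*}
&\log(1-1/n)\le D_{-\infty}(\mu\|P)\le\Ent(u_1)\le D(\mu)\le D(U)/n\le\alpha_{\max}&&(i=1),\\
&\Ent(u_2)\ge D(\mu)\ge(n-1)\alpha_{\max}-\log2&&(i=2).
\end{align*}

Thus, by \eqref{eq:alpha}, for large $n$ we have $\Ent(u_1)<n\alpha<\Ent(u_2)$ when
the orders have the same sign, and $\Ent(u_2)<n\alpha<\Ent(u_1)$ when they have
opposite signs. This proves \eqref{eq:u}.
\end{proof}

\subsection{Asymptotic Tightness: Forward Case}

Take any $(W,Q,S)$ in \eqref{eq:Lf}. By (F5), we may assume that $W$ takes finitely
many values, without changing the three expectations. Let $R^w$ attain
$\DD(Q^w,S^w)$. Choose joint conditional types that converge to $R^w$ and vanish
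wherever $R^w$ does, and let $A\subseteq\X^n$ and $B\subseteq\Y^n$ be their marginal
cells. By \eqref{eq:types},
\[
s(A)\to\E D(Q^W),\qquad s(B)\to\E D(S^W),\qquad
P(A\times B)\ge e^{-n\E\DD(Q^W,S^W)-o(n)} .
\]
Apply Lemma \ref{lem:test} to the orders $(-p_2,-p_1)$, choosing the cells in it to
be different from $A$. This is possible for large $n$, as there are many cells with
conditional type near $P_X$ and many near the point mass at $x_*$. Let $f$ be the
reciprocal of the resulting function. Then $f$ is normalized for $(p_1,p_2)$. On $A$,
only the functions $h$ belonging to negative orders $-p_i$ are nonzero, so
\[
1/f\le e^{n\eta_X(s(A))+o(n)}+e^{-n^2}\qquad\text{on }A .
\]
Construct $g$ in the same way. Since
$\langle f,g\rangle\ge P(A\times B)\min_Af\min_Bg$, we obtain
\[
\limsup_{n\to\infty}\Lf^{(n)}\le\E\,\DD(Q^W,S^W)+\eta_X\big(\E D(Q^W)\big)+\eta_Y\big(\E D(S^W)\big).
\]
This includes the case where the right side is $-\infty$. Taking the infimum gives
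$\limsup_n\Lf^{(n)}\le\Lf^*$.

\subsection{Asymptotic Tightness: Reverse Case}

Let $L<\Lr^*$ be real. Since \eqref{eq:point} is now an equality, some feasible
$(W,\mathbf Q^+)$ has $\E\,\vartheta_{ij}(W)>L$ for all $i,j$. On finite alphabets the
$\vartheta_{ij}$ are bounded below. Truncate them at a high level, and apply (F5) to
them together with the divergences $D(Q_i^W),D(S_j^W)$ of the kernels in
$\mathbf Q^+$. This lets us assume that $W$ takes finitely many values.

Next, give $W$ one more value, with small probability. At this value, let those of
$Q_1,S_1$ that have positive order be $P_X,P_Y$, and let those of $Q_2,S_2$ that have
positive order be the point masses at $x_*,y_*$. The inequalities
$\E\,\vartheta_{ij}(W)>L$ persist. By \eqref{eq:alpha}, the inequalities in
\eqref{eq:con} and in its analogue on $\Y$ become strict whenever they are imposed.

For the positive orders, choose cells $A_i,B_j$ whose conditional types converge to
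$Q_i^w,S_j^w$. By \eqref{eq:types}, Lemma \ref{lem:test} applies for large $n$. It
gives normalized $f$ and $g$, with associated functions $h_i$ on $\X^n$ and $h_j'$ on
$\Y^n$. These functions are at most $e^{O(n)}$, so
\begin{equation}\label{eq:fg}
\langle f,g\rangle\le e^{o(n)}\max_{i,j}\langle h_i,h_j'\rangle+e^{-n^2+O(n)}.
\end{equation}
Split $\langle h_i,h_j'\rangle$ into at most $N$ joint cells. The conditional type of
a joint cell inside $A\times B$ couples $T_A^w$ and $T_B^w$. Hence \eqref{eq:types}
gives
\[
-\frac1n\log\langle h_i,h_j'\rangle\ge
\min_{\text{cells }A\subseteq A_i,\,B\subseteq B_j}\ \sum_wT_W(w)\,\theta_{ij}(T_A^w,T_B^w)-o(1).
\]
Every subsequence has a further subsequence along which the minimizing conditional
types converge. Those of positive order converge to $Q_i^w$ or $S_j^w$. On finite
alphabets, the marginal divergences are continuous and $\DD$ is lower
semicontinuous, by compactness of the simplex. So the lower limit of the right side
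is at least $\E\,\vartheta_{ij}(W)>L$. By \eqref{eq:fg},
$\liminf_n\Lr^{(n)}\ge L$. Letting $L\uparrow\Lr^*$ completes the proof of Theorem
\ref{thm:main}. \qed

\end{document}
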